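\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\fh}{\widehat f}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KS}{\operatorname{KS}}

\begin{document}

\title{No prior on the monotone functions satisfies\\ a uniform Bernstein-von Mises theorem\\ for support boundary recovery}
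\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe a Poisson point process of intensity $n$ above the graph of a monotone function $f:[0,1]\to[0,1]$ and consider inference on $\vt=\int f$. The maximum likelihood estimator, corrected by the number of observations on its graph, yields confidence intervals that are asymptotically exact uniformly in $f$. We prove that no posterior on this function class is calibrated in the same way. For every prior, depending on $n$ in any manner, there is a monotone boundary under which the expected posterior mass below the true value differs from $1/2$ by a fixed amount. Hence no prior on the class satisfies a uniform Bernstein-von Mises theorem, whatever the centering and the variance, and some one-sided credible interval always undercovers. As a positive result, we construct a prior outside the class for which the Bernstein-von Mises theorem does hold uniformly over the monotone boundaries, with the variance of the best unbiased estimator.
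\end{abstract}

\section{Introduction}

Frontier estimation, regression with one-sided errors and the recovery of a set from points scattered inside it have a common mathematical core, see Korostelev and Tsybakov \cite{KT} and Meister and Rei\ss\ \cite{MR}. It is the model in which we observe a Poisson point process (PPP) $N$ on $[0,1]\times\mathbb R$ with intensity
\begin{equation}\label{eq.model}
\lambda_f(x,y)=n\one(f(x)\le y)
\end{equation}
and want to learn the boundary $f$. Maximum likelihood is biased here, because it pushes the estimate up against the data. In parametric versions of the model the posterior removes this bias by itself. This is a standard argument for Bayesian methods in frontier problems, see Chernozhukov and Hong \cite{CH} and Kleijn and Knapik \cite{KK}.

For nonparametric classes there is a complete frequentist remedy. Let $\fh$ be the maximum likelihood estimator (MLE) and $M$ the number of observations on its graph. Rei\ss\ and Selk \cite{RS} showed, for H\"older balls and for monotone functions, that estimators of the form
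\begin{equation}\label{eq.est}
\widehat\vt=\int\fh-\frac Mn
\end{equation}
are unbiased with minimal variance for $\vt=\int f$.

Rei\ss\ and Schmidt-Hieber \cite{RSH} asked whether a nonparametric posterior finds such a correction unaided. They proved Bernstein-von Mises (BvM) theorems for histogram and compound Poisson priors when the truth is a step function with not too many steps. They also showed that, under a linear boundary, priors of these types can give credible intervals with coverage tending to zero. This leaves open whether the fault lies with the particular priors. One may hope that a growing jump intensity, a hyperprior or a least favorable prior repairs it.

Our main result is that no prior on the monotone class does. With $\mM$ the class of non-decreasing functions $f:[0,1]\to[0,1]$, we prove
\[
\liminf_{n\to\infty}\ \inf_{\Pi\text{ on }\mM}\ \sup_{f_0\in\mM}\Big|E_{f_0}\Big[\Pi\Big(\vt\le\int f_0\,\Big|\,N\Big)\Big]-\frac12\Big|>0,
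\]
where ties are counted with weight one half. The value $\int f_0$ can be confined to any fixed interval inside $(0,1)$, so this is not an effect of the ends of the range of $\vt$. Every BvM theorem that justifies credible intervals forces the expectation above to tend to $1/2$. All of them are therefore excluded at once. In contrast, $n(\widehat\vt-\vt)/\sqrt M$ is asymptotically standard normal uniformly over the same functions.

It matters that the prior lives on the class over which calibration is required. We give an explicit prior on step functions with thin downward spikes whose marginal posterior is close to $\mN(\widehat\vt,M/n^2)$, uniformly over the monotone boundaries. A uniform BvM theorem is thus possible, but only if the prior charges functions that are known to be false.

Negative BvM results usually concern a given family of priors, as in Freedman \cite{Fr}, Rivoirard and Rousseau \cite{RR} and Castillo and Rousseau \cite{CR}. Ritov {\it et al.} \cite{RBGK} exhibit semiparametric models in which natural priors fail and priors tailored to the functional succeed. We are not aware of an earlier result that excludes every prior on a nonparametric model, tailored or not, while a uniformly valid normal pivot exists. In parametric models, a constraint on the parameter of interest is known to distort coverage near the constraint, see Marchand and Strawderman \cite{MS}. Under shape constraints, Wang and Ghosal \cite{WG} obtain credible intervals with frequentist coverage from unrestricted priors. Our theorem identifies a problem in which leaving the class is necessary for calibration.

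There are also general existence results. M\"uller and Norets \cite{MN} and Duanmu {\it et al.} \cite{DRS} use fixed point arguments to obtain priors under which a credible set of one given level is a confidence set. There is no conflict with our theorem, which concerns the balance between the two sides of the posterior.

The proof combines several known ideas with the geometry of the monotone MLE. Testing a posterior against data-dependent weights goes back to Buehler \cite{Bu}, and the symmetry between the parameter and a posterior draw is central in Eaton \cite{Ea}. Random mixtures of nuisance parameters serve as local alternatives, as in Zhang \cite{Zh}. The mixtures we use come from the two-species representation of Widom and Rowlinson \cite{WR}.

Section \ref{sec.mle} introduces the function class and the frequentist benchmark. Section \ref{sec.idea} explains the obstruction in a Gaussian example. The impossibility theorem is stated in Section \ref{sec.neg} and the BvM theorem in Section \ref{sec.pos}. Appendices \ref{app.A}, \ref{app.B} and \ref{app.C} contain the proofs for Sections \ref{sec.mle}, \ref{sec.neg} and \ref{sec.pos}.

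{\it Notation.} The observations are $(X_i,Y_i)_i$, their law is $P_f$, and $\vt_f=\int_0^1f$. Throughout, $I\subset(0,1)$ is a compact interval of positive length. We write $\|\cdot\|_{\TV}$ and $\|\cdot\|_{\KS}$ for the total variation and Kolmogorov-Smirnov norms. Constants $C$ are absolute unless they carry an index, and may change from line to line.

\section{Maximum likelihood and bias correction}\label{sec.mle}

{\bf Function class.} We use left-continuous versions of the functions in $\mM$ and equip $\mM$ with the Borel $\sigma$-algebra of the $L^1$-norm. Put $\mM_I=\{f\in\mM:\vt_f\in I\}$. An affine change of the $y$-axis turns $\mM$ into the class of monotone functions with values in $[-R,R]$ studied in \cite{RSH}. All functions in this paper are at most one, so observations with $Y_i>1$ carry no information and are discarded.

Let $\mG_k\subset\mM$ consist of the functions that are constant on each interval $((i-1)/k,i/k]$ and take values in $k^{-1}\mathbb Z$. There are at most $4^k$ of them. The largest $g\in\mG_k$ below a given $f\in\mM$ satisfies $\int(f-g)\le2/k$.

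{\bf Bayes formula.} By \cite{RSH2}, a prior $\Pi$ has the posterior
\begin{equation}\label{eq.Bayes}
\Pi(B|N)=\frac{\int_Be^{n\vt_f}\one(\forall i:f(X_i)\le Y_i)\,d\Pi(f)}{\int e^{n\vt_f}\one(\forall i:f(X_i)\le Y_i)\,d\Pi(f)}.
\end{equation}
If the denominator vanishes, we let the marginal posterior of $\vt$ be the unit mass at $+\infty$.

{\bf MLE.} The MLE over $\mM$ is $\fh(x)=1\wedge\min\{Y_i:X_i\ge x\}$. For $f\in\mM$ the indicator in \eqref{eq.Bayes} equals $\one(f\le\fh)$. The posterior of a prior on $\mM$ therefore depends on the data only through $\fh$. Define $\widehat\vt$ by \eqref{eq.est} and put
\[
\mu_f=E_f[M],\qquad\sigma_f=\sqrt{\mu_f}/n.
\]

\begin{prop}\label{prop.mle}
For all $f\in\mM$ we have $E_f[\widehat\vt]=\vt_f$, $\Var_f(\widehat\vt)=\sigma_f^2$ and
\[
\log\big(n(1-\vt_f)\big)\le\mu_f\le\sqrt{\pi n}.
\]
Uniformly over $f\in\mM_I$, $M/\mu_f\to1$ in probability and $n(\widehat\vt-\vt_f)/\sqrt M\to\mN(0,1)$ in distribution.
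\end{prop}

The formulas for the mean and the variance are due to \cite{RS}. What we need in addition is the uniformity of the limit. Both bounds on $\mu_f$ are attained in order, by constant and by linear boundaries respectively.

\section{On the obstruction to a Bernstein-von Mises theorem}\label{sec.idea}

This section is only motivation. Suppose we observe a bivariate normal vector $(Z_1,Z_2)$ with mean $(\vt,\tau)$, unit variances and correlation $r\ne0$, and that $\tau$ is confined to a bounded interval. Then $Z_1-\vt$ is an exact pivot. If $p$ is the marginal density of the data under some prior, the posterior mean of $\vt$ is
\[
Z_1+(\partial_1+r\partial_2)\log p(Z_1,Z_2).
\]
It equals $Z_1$ only if $p$ is constant along all lines with direction $(1,r)$. This is impossible, because these lines leave the strip in which the prior lives. A frequentist may ignore the constraint on $\tau$, but a prior on the strip cannot.

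The boundary model has a similar structure. The role of $Z_2$ is played by a statistic $T$ that compares $M$ with the corresponding count in a random half of the sample. Under every monotone boundary, the correlation of $T$ with $\widehat\vt$ has the same sign and is bounded away from zero. The strip is long and narrow, since $T$ is at most of order $\sqrt n$ while $n\vt$ ranges over an interval of order $n$.

Two difficulties remain. The model is not locally asymptotically normal, and an arbitrary posterior need be neither Gaussian nor centered at $\widehat\vt$. We show that a calibrated posterior must nevertheless be correlated with $T$. We then tilt the prior predictive law towards large $T$ and towards small $T$. The two tilted laws of $\vt$ are driven in opposite directions, by more than the size of the tilts permits.

\section{A negative result for all priors on the monotone class}\label{sec.neg}

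For a given prior let
\[
U(N,v)=\Pi(\vt<v|N)+\tfrac12\Pi(\vt=v|N).
\]
If $f$ is drawn from the prior, then $U(N,\vt_f)$ has mean $1/2$. Asking for approximately the same mean under each $P_{f_0}$ is a weak form of frequentist calibration. It makes no demand on the shape or the spread of the posterior.

\begin{thm}\label{thm.main}
There are $c>0$ and $n_0$, depending only on $I$, such that for all $n\ge n_0$ and every prior $\Pi$ on $\mM$,
\[
\sup_{f_0\in\mM_I}\Big|E_{f_0}\big[U(N,\vt_{f_0})\big]-\frac12\Big|\ge c.
\]
\end{thm}

The theorem covers compound Poisson and subordinator priors conditioned or truncated to lie in $\mM$, with any tuning and any hyperprior. It also covers sieve priors and least favorable priors. Let $q_\alpha$ denote the $\alpha$-quantile of the marginal posterior of $\vt$.

\begin{cor}\label{cor.main}
There are $c>0$ and $n_0$, depending only on $I$, such that the following holds.
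\begin{itemize}
\item[(i)] For $n\ge n_0$ and every prior on $\mM$ there are $f_0\in\mM_I$ and $\alpha\in(0,1)$ with
\[
P_{f_0}(\vt_{f_0}\le q_\alpha)\le\alpha-c\qquad\text{or}\qquad P_{f_0}(\vt_{f_0}\ge q_\alpha)\le1-\alpha-c.
\]
\item[(ii)] Let $\widetilde\vt_n$ and $s_n$ be any statistics such that $(\widetilde\vt_n-\vt_{f_0})/s_n\to\mN(0,1)$ in distribution, uniformly over $f_0\in\mM_I$. Then every sequence of priors $\Pi_n$ on $\mM$ satisfies
\[
\liminf_{n\to\infty}\sup_{f_0\in\mM_I}E_{f_0}\Big[\big\|\Pi_n(\vt\in\cdot\,|N)-\mN(\widetilde\vt_n,s_n^2)\big\|_{\KS}\Big]\ge c.
\]
This applies in particular to $\mN(\widehat\vt,M/n^2)$.
\end{itemize}
\end{cor}

\begin{rem}\rm
The map $(x,y)\mapsto(x+y,y-x)$ sends the completed graphs of the functions in $\mM$ to the graphs of the $1$-Lipschitz functions on $[0,2]$ that vanish at both end points. It changes the intensity by a constant factor and the integral by an affine map. Both results therefore hold for this Lipschitz class too.
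\end{rem}

The unfavorable boundary may depend on $n$ and on the prior, and we do not claim failure at a fixed $f_0$. The BvM theorems of \cite{RSH} are uniform over much smaller classes of step functions and are not affected.

\section{Bernstein-von Mises for a prior outside the class}\label{sec.pos}

\subsection{The shape of the posterior}

{\bf Prior.} Let $k=n^3$. Draw $g\in\mG_k$ with probability proportional to $\exp(k^3\int g)$. If $g$ jumps at $0<t_1<\dots<t_K<1$, draw independent $b_1,\dots,b_K\sim\Exp(1)$ and put
\begin{equation}\label{eq.prior}
f=g-k^2\sum_{j=1}^Kb_j\one_{(t_j-k^{-2},t_j]}.
\end{equation}
Each jump is thus preceded by a thin downward spike of area $b_j$. The draws are neither monotone nor non-negative. This prior is designed for the purpose and is not meant as a default choice.

{\bf Limit distribution.} Let $g^*$ be the largest element of $\mG_k$ below $\fh$. Let $\Pi_n^\infty$ be the law of \eqref{eq.prior} with $g=g^*$ and independent $b_j\sim\Exp(n+1)$.

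\begin{thm}\label{thm.shape}
For the prior \eqref{eq.prior},
\[
\sup_{f_0\in\mM}E_{f_0}\Big[\big\|\Pi(\cdot|N)-\Pi_n^\infty\big\|_{\TV}\Big]\to0.
\]
With probability tending to one uniformly over $\mM$, the function $g^*$ has exactly $M$ jumps.
\end{thm}

The posterior subtracts one exponential variable for each observation on the graph of the MLE. This is the mechanism found in \cite{RSH} for step functions, now valid for every monotone boundary.

\subsection{A positive result on coverage}

\begin{cor}\label{cor.BvM}
For the prior \eqref{eq.prior},
\[
\sup_{f_0\in\mM_I}E_{f_0}\Big[\Big\|\Pi(\vt\in\cdot\,|N)-\mN\Big(\widehat\vt,\frac M{n^2}\Big)\Big\|_{\TV}\Big]\to0,
\]
and $\sup_{f_0\in\mM_I}|P_{f_0}(\vt_{f_0}\le q_\alpha)-\alpha|\to0$ for every $\alpha\in(0,1)$. Moreover, for any $R_n\to\infty$,
\[
\sup_{f_0\in\mM_I}E_{f_0}\Big[\Pi\Big(\|f-f_0\|_1\ge R_n\frac{\mu_{f_0}}n\,\Big|\,N\Big)\Big]\to0.
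\]
\end{cor}

The credible intervals have length of order $\sigma_{f_0}$. This is at most of order $n^{-3/4}$, and of order $\sqrt{\log n}/n$ for constant boundaries. The order cannot be improved at any boundary.

\begin{prop}\label{prop.length}
Let $\alpha<1/2$ and let $I'$ be a compact interval in the interior of $I$. There is $c_\alpha>0$ such that all intervals $C_n$ with $\liminf_n\inf_{f\in\mM_I}P_f(\vt_f\in C_n)\ge1-\alpha$ satisfy
\[
\liminf_{n\to\infty}\inf_{f\in\mM_{I'}}P_f\big(\operatorname{length}(C_n)\ge c_\alpha\sigma_f\big)\ge\tfrac12-\alpha.
\]
\end{prop}

\appendix

\section{Proofs for Section \ref{sec.mle}}\label{app.A}

We fix $f\in\mM$, drop it from the notation and apply the map $(x,y)\mapsto\sqrt n(1-x,y)$. Then $N$ is a PPP of unit intensity on a set $S\subset[0,\sqrt n]^2$ of area $|S|=n(1-\vt_f)$. This set is increasing for the coordinatewise order. Let $\ell(y)$ be the left end of its horizontal section at height $y$, and put
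\[
Q(z)=\{u\in S:u\le z\},\qquad a(z)=|Q(z)|,\qquad e_D=\one(N(D)=0).
\]
Now $M$ is the number of minimal points of $N$. Define
\[
A=\int_Se_{Q(z)}\,dz=n\int(\fh-f),\qquad\psi=A-M=n(\widehat\vt-\vt_f).
\]
For $G\subset S$ let $M_G$ and $A_G$ be the contributions of $G$ to $M$ and $A$.

We use the following facts, with $\nabla_zF=F(N+\delta_z)-F(N)$.
\begin{itemize}
\item The Mecke formula $E\sum_{z\in N}F(z,N-\delta_z)=\int_SE[F(z,N)]\,dz$ and the Poincar\'e inequality $\Var F\le E\int_S(\nabla_zF)^2dz$ hold, see \cite{LP}.
\item Let $\mathcal F_y$ be generated by the points of height less than $y$. By \cite{LP2}, every square integrable $F$ satisfies
\begin{equation}\label{eq.CO}
F-EF=\int_S\phi\,(dN-dz),\qquad\phi(x,y)=E[\nabla_{(x,y)}F|\mathcal F_y].
\end{equation}
\item For predictable $\phi$ the stochastic exponential is a supermartingale, so
\begin{equation}\label{eq.exp}
E\exp\Big(\int_S\phi\,(dN-dz)-\int_S(e^\phi-1-\phi)\,dz\Big)\le1.
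\end{equation}
\item Given $\fh$, the non-minimal points form a PPP of unit intensity on $\{z\in S:e_{Q(z)}=0\}$, see Section 3 of \cite{LM}.
\end{itemize}
The Mecke formula gives $EA=EM=\mu=\int_Se^{-a}$. For intensity $\kappa$, the mean number of minimal points is $\mu(\kappa)=\kappa\int_Se^{-\kappa a}$. Write $\Ein(t)=\int_0^t(1-e^{-u})u^{-1}du$ and recall that $\Ein(t)\ge\log t$.

\begin{lem}\label{lem.geom}
\begin{itemize}
\item[(i)] If $\chi$ is bounded and $\int_0^t\chi\ge0$ for all $t>0$, then $\int_S\chi(a(z))\,dz\ge0$. In particular, $\mu(\kappa)\le\mu$ for $\kappa\le1$.
\item[(ii)] $\mu(\kappa)\ge\Ein(\kappa|S|)$. This holds for every increasing subset $S$ of a rectangle.
\item[(iii)] $\mu\le\sqrt{\pi n}$.
\item[(iv)] $P(\int\fh\ge v)\le\exp(5\sqrt n-n(v-\vt_f))$ for all $v$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For almost every $y$, the function $x\mapsto a(x,y)$ is convex and strictly increasing on the section at height $y$, and vanishes at $\ell(y)$. It maps Lebesgue measure to a measure with non-increasing density, that is, to a mixture of uniform measures on intervals $(0,t)$. This proves the first claim. For the second take $\chi(a)=e^{-a}-\kappa e^{-\kappa a}$.

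(ii) Given the heights of all points, the abscissas are independent and uniform on the respective sections. Higher sections extend further to the left. The $j$-th lowest point is therefore minimal with probability at least $1/j$. The claim follows from $E\sum_{j\le N(S)}1/j=\Ein(\kappa|S|)$.

(iii) Write $z=z_0+(d,d)$, where $z_0$ is the lowest point of the closure of $S$ on the diagonal through $z$. Then $a(z)\ge d^2$. Integrating along diagonals gives $\mu\le2\sqrt n\int_0^\infty e^{-t^2}dt$.

(iv) Let $k=\lceil\sqrt n\rceil$. On the event in question, some $g\in\mG_k$ with $\int g\ge v-2/k$ lies below $\fh$. For fixed $g$ we have $P(g\le\fh)=e^{-n\int(g-f)_+}\le e^{-n(\int g-\vt_f)}$. Take a union bound over the at most $4^k$ functions $g$.
\end{proof}

\begin{lem}\label{lem.conc}
We have $\Var(A_G-M_G)=\int_Ge^{-a}$ and $\Var A\le2\mu$. There is an absolute $t_0>0$ such that $Ee^{t(M-\mu)}\le e^{Ct^2\mu}$ for $|t|\le t_0$.
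\end{lem}

By dilation, the lemma holds at intensity $\kappa$ with $\kappa a$, $\kappa A$, $\kappa\,dz$ and $\mu(\kappa)$ in place of $a$, $A$, $dz$ and $\mu$.

\begin{proof}
Let $\xi_y$ be the smallest abscissa among the points of height less than $y$, with $\xi_y=\sqrt n$ if there is none. The predictable set $\mathcal E=\{(x,y):\ell(y)<x<\xi_y\}$ has area $A$, and the minimal points are the points that fall in $\mathcal E$. Hence
\begin{equation}\label{eq.mart}
M_G-A_G=\int_G\one_{\mathcal E}\,(dN-dz),
\end{equation}
and the first claim is the isometry for compensated integrals.

Next, $\nabla_zA=-\int_{z'\ge z}e_{Q(z')}dz'$. For $(x',y')\ge(x,y)\in S$, the set $Q(x',y')$ contains the rectangle $(\ell(y),x']\times(y,y']$. The integrand $\phi$ in \eqref{eq.CO} for $F=A$ therefore vanishes outside $\mathcal E$, and on $\mathcal E$
\[
|\phi(x,y)|\le\int_x^{\xi_y}\int_y^\infty e^{-(x'-\ell(y))(y'-y)}\,dy'dx'=\log\frac{\xi_y-\ell(y)}{x-\ell(y)}.
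\]
Integrating over the sections of $\mathcal E$ gives $\int|\phi|^j\le j!\,A$. The case $j=2$ shows $\Var A\le2\mu$.

For $|t|\le1/4$ we obtain $\int(e^{t\phi}-1-t\phi)\le2t^2A$, so \eqref{eq.exp} yields $Ee^{(t-2t^2)(A-\mu)}\le e^{2t^2\mu}$. Thus $Ee^{s(A-\mu)}\le e^{8s^2\mu}$ for $|s|\le1/8$. Likewise, \eqref{eq.exp} and \eqref{eq.mart} give $Ee^{2t(M-A)-4t^2A}\le1$ for $|t|\le1/2$. By the Cauchy-Schwarz inequality, $Ee^{t(M-A)}\le(Ee^{4t^2A})^{1/2}\le e^{Ct^2\mu}$ for small $|t|$. A second application of that inequality to $M-\mu=(M-A)+(A-\mu)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.mle}]
The mean, the variance and the bounds on $\mu$ were obtained above. In particular $\mu\to\infty$ uniformly over $\mM_I$. Since $\Var A\le2\mu$ and $\Var M\le6\mu$, both $A/\mu$ and $M/\mu$ tend to one uniformly. By \eqref{eq.mart}, $M-A$ is the terminal value of a martingale with jumps of size one and predictable quadratic variation $A$. The martingale central limit theorem applies along every sequence $f_n\in\mM_I$.
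\end{proof}

\section{Proofs for Section \ref{sec.neg}}\label{app.B}

We keep the notation of Appendix \ref{app.A}. For a random variable $X$ write $\overline X=(X-EX)/\sqrt\mu$.

\subsection{A statistic that is correlated with the estimation error}

Attach an independent fair coin to each observation and regard the coins as part of the data. This does not change any posterior. Let $N'$ be the process of points showing heads and $M'$ the number of minimal points of $N'$.

\begin{lem}\label{lem.drift}
There is an absolute constant $C_0\ge2$ such that $T=C_0M-M'$ satisfies
\[
\Cov(T,\psi)\le-\mu/10,\qquad\mu\le ET\le C_0\mu.
\]
If $\mu\ge1$, then $Ee^{t_1|\overline T|}\le C$ for an absolute $t_1>0$.
\end{lem}

\begin{proof}
The bounds on $ET$ and on the exponential moment follow from $EM'=\mu(1/2)\le\mu$ and Lemma \ref{lem.conc}, for any fixed $C_0\ge2$. By the Mecke formula,
\begin{align*}
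E[M\psi]&=\int_Se^{-a(z)}E\big[\psi(N+\delta_z)\,\big|\,N(Q(z))=0\big]\,dz,\\
E[M'\psi]&=\frac12\int_Se^{-a(z)/2}E\big[\psi(N+\delta_z)\,\big|\,N'(Q(z))=0\big]\,dz.
\end{align*}
Under both conditionings, $N$ has unit intensity outside $Q(z)$. So the contribution of $S\setminus Q(z)$ to $\psi$ has mean zero, again by the Mecke formula.

In the first case $Q(z)$ contributes $a(z)-1$. In the second case $N$ has intensity $1/2$ on $Q(z)$. Put $\mu_z=\frac12\int_{Q(z)}e^{-a/2}$. The mean contribution to $A$ is $2\mu_z$, and the mean contribution to $M$ is $\mu_z+e^{-a(z)/2}$. Lemma \ref{lem.geom}(ii), applied to $Q(z)$, gives $\mu_z\ge\Ein(a(z)/2)$. Therefore
\[
-\Cov(T,\psi)-\frac\mu{10}\ge\int_S\chi(a(z))\,dz,\qquad
\chi(a)=C_0(1-a)e^{-a}-\frac35e^{-a}+\frac12e^{-a/2}\Ein(a/2).
\]
Now
\[
\int_0^t\chi=C_0te^{-t}-\frac35(1-e^{-t})+\int_0^{t/2}e^{-u}\Ein(u)\,du.
\]
The last integral increases to $\log2>3/5$, so it exceeds $3/5$ for all $t$ beyond some $t_*$. For $t\le t_*$ the first term dominates the second if $C_0\ge e^{t_*}$. Lemma \ref{lem.geom}(i) completes the proof.
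\end{proof}

\subsection{Approximation by indicators of empty sets}

A {\it dent} is a finite union $D$ of sets $Q(z)$. Up to a null set, $S\setminus D$ is the support belonging to some $f_D\in\mM$, and
\[
\vt_{f_D}=\vt_f+|D|/n,\qquad P_{f_D}=P_f(\,\cdot\,|e_D=1).
\]
A {\it dent statistic of size $K$} is a finite sum $X=\sum_i\gamma_ie_{D_i}$ with dents $D_i$ and
\[
|D_i|\le K,\quad|\gamma_i|\le K,\quad\sum_i|\gamma_i|\le K\mu,\quad\int_Sw^2\le K\mu,\qquad\text{where }w=\sum_i|\gamma_i|\one_{D_i}.
\]
The Poincar\'e inequality gives $\Var\overline X\le K$. Since $\widehat\vt$ is unbiased under each $P_{f_D}$,
\begin{equation}\label{eq.rho}
\rho(X):=\frac{\Cov(X,\psi)}\mu=\frac1\mu\sum_i\gamma_i|D_i|e^{-|D_i|}\in[-K,K].
\end{equation}

\begin{lem}\label{lem.approx}
For every $\eta>0$ there is $K=K(\eta)$ with the following property. Whenever $\mu\ge1$, some dent statistic $X$ of size $K$ satisfies $\Var(E[T|\fh]-X)\le\eta^2\mu$.
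\end{lem}

\begin{proof}
{\it Blocks.} Fix $L\ge1$ and let $x_0=0$. Given $x_{j-1}$, let $y_j$ be the largest $y\le\sqrt n$ with $a(x_{j-1},y)\le L$. Choose $x_j$ so that
\[
Z_j=S\cap\big((x_{j-1},x_j]\times[0,y_j]\big)
\]
has area one. If this is impossible, put $x_j=\sqrt n$. Stop when $x_j=\sqrt n$. The heights $y_j$ are non-increasing, and $Q_j=Q(x_j,y_j)$ has area at most $L+1$. The blocks $Z_j$ are disjoint, cover $\{a\le L\}$ up to a null set and lie in $S_L=S\cap\{a\le L+1\}$. As $|S_L|\le e^{L+1}\mu$, there are at most $C_L\mu$ blocks.

{\it Overlap.} Let $\nu(u)$ be the number of $j$ with $u\in Q_j$. It vanishes outside $S_L$. For $u=(x,y)\in S_L$ these indices form an interval $j_1,\dots,j_2$, and the blocks $Z_j$ with $j_1<j\le j_2$ lie to the right of $u$. Their part below height $y$ is contained in $Q_{j_2}$. Their part above height $y$ is contained in $\{z\in S_L:z\ge u\}$.

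Let $x^*(y)$ be the right end of the section of $S_L$ at height $y$. Any $(x',y')\ge u$ in $S_L$ satisfies $x'\le x^*(y)$ and $(x'-\ell(y))(y'-y)\le L+1$. All blocks but the last have area one, so
\[
\nu(u)\le2+(L+1)\Big(1+\log\frac{x^*(y)-\ell(y)}{x-\ell(y)}\Big).
\]
Integrating over the sections of $S_L$ gives
\begin{equation}\label{eq.overlap}
\int_S\nu^3\le C_L\mu.
\end{equation}

{\it Remainder.} Let $G=S\setminus\bigcup_jZ_j$, so that $a>L$ almost everywhere on $G$. Write $T=\sum_jT_j+R$ with $T_j=C_0M_{Z_j}-M'_{Z_j}$ and $R=C_0M_G-M'_G$. At intensity $\kappa$,
\[
\Var A_G=\iint_{G^2}e^{-\kappa|Q(z)\cup Q(z')|}\big(1-e^{-\kappa|Q(z)\cap Q(z')|}\big)\,dz\,dz'.
\]
This is at most $2e^{-\kappa L/2}$ times the variance of $A$ at intensity $\kappa/2$. Similarly, $\kappa\int_Ge^{-\kappa a}\le2e^{-\kappa L/2}\mu(\kappa/2)$. Lemmas \ref{lem.geom}(i) and \ref{lem.conc}, with $\kappa=1$ and $\kappa=1/2$, give $\Var R\le Ce^{-L/4}\mu$. We fix $L$ so that $\Var R\le\eta^2\mu/4$.

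{\it Discretization.} Cut $[0,x_j]\times[0,y_j]$ into $q$ horizontal and $q$ vertical strips, each containing area at most $(L+1)/q$ of $Q_j$. Add the vertical cut at $x_{j-1}$. The event $\Omega_j$ that no two points of $N\cap Q_j$ share a strip has probability at least $1-(L+1)^2/q$.

Call a cell a {\it corner} if it is occupied and all other cells weakly below and to the left of it are empty. The corners are determined by $\fh$. Keep the lowest point of each corner, and all points in cells strictly above and to the right of some corner. Move each of these points, with its coin, to the center of its cell. Let $T_j^*$ be the value of $T_j$ for this configuration, where a point counts for $Z_j$ if its cell lies to the right of $x_{j-1}$. Then $T_j^*=T_j$ on $\Omega_j$, and both variables are bounded in modulus by $C_0N(Q_j)$.

The lowest point of a corner is minimal in $N$. Given $\fh$, these points carry independent fair coins, and the other kept points form a marked PPP on a union of cells determined by the corners. Hence $X_j=E[T_j^*|\fh]$ is a function of the set of corners. It is bounded by $C_0$ times the number of cells. The set of corners is in turn determined by the indicators $e_D$, where $D$ runs through the intersections of $S$ with decreasing unions of cells. These indicators are closed under products. So $X_j$ is a linear combination of at most $C_q$ of them, with coefficients bounded by $C_q$. By \eqref{eq.overlap}, $X=\sum_jX_j$ is a dent statistic whose size depends only on $L$ and $q$.

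It remains to bound the variance of $\sum_j\zeta_j$, where $\zeta_j=E[T_j-T_j^*|\fh]$. The variable $\zeta_j$ depends only on the points in $Q_j$, and
\[
\|\zeta_j\|_8\le2C_0\|N(Q_j)\|_{16}P(\Omega_j^c)^{1/16}\le C_Lq^{-1/16}.
\]
By the Mecke formula, $\int_{Q_j}E(\nabla_u\zeta_j)^4du\le8E[(N(Q_j)+|Q_j|)\zeta_j^4]\le C_L\|\zeta_j\|_8^4$. The Poincar\'e and Cauchy-Schwarz inequalities and \eqref{eq.overlap} now give
\begin{align*}
\Var\sum_j\zeta_j&\le\sum_j\int_{Q_j}\nu(u)E(\nabla_u\zeta_j)^2du\\
&\le\Big(\int_S\nu^3\Big)^{1/2}\Big(\sum_j\int_{Q_j}E(\nabla_u\zeta_j)^4du\Big)^{1/2}\le C_Lq^{-1/8}\mu.
\end{align*}
For large $q$ this is at most $\eta^2\mu/4$. Since $E[T|\fh]-X=\sum_j\zeta_j+E[R|\fh]$, the lemma follows.
\end{proof}

\subsection{Mixtures of boundaries}

Tilting $P_f$ by a dent statistic with non-negative coefficients gives exactly a mixture of laws in the model.

\begin{lem}\label{lem.mix}
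Let $\mu\ge1$, let $X$ be a dent statistic of size $K$ with all $\gamma_i\ge0$, and let $0<\tau\le1$. Define $P^\tau$ by $dP^\tau/dP_f\propto e^{\tau\overline X}$.
\begin{itemize}
\item[(i)] For every statistic $V$ with values in $[0,1]$,
\[
\big|E^\tau V-EV-\tau\Cov(V,\overline X)\big|\le C_K\tau^2.
\]
\item[(ii)] There is a random dent $D$ such that $P^\tau$ is the mixture of the laws $P_{f_D}$, and
\[
E^\tau\Big|\frac{\vt_{f_D}-\vt_f}{\sigma_f}-\tau\rho(X)\Big|\le C_K\mu^{-1/4}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $-w\le\nabla X\le0$, so the integrand in \eqref{eq.CO} satisfies $-w\le\phi\le0$. By \eqref{eq.exp}, $Ee^{t\overline X}\le e^{Kt^2/2}$ for all $t\ge0$. The non-negative variable $e^{\tau\overline X}-1-\tau\overline X$ thus has mean at most $C_K\tau^2$. It follows that $dP^\tau/dP_f=1+\tau\overline X$ up to an error $C_K\tau^2$ in $L^1$, which proves (i). We also obtain $\|dP^\tau/dP_f\|_2\le C_K$.

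(ii) Let $t=\tau/\sqrt\mu$. For a set $\mA$ of indices put $D_\mA=\bigcup_{i\in\mA}D_i$. Then
\[
e^{tX}=\prod_i\big(1+(e^{t\gamma_i}-1)e_{D_i}\big)=\sum_\mA e_{D_\mA}\prod_{i\in\mA}(e^{t\gamma_i}-1).
\]
So $P^\tau$ is the law of $N$ when a random $\mA$ is drawn first and then $N\sim P_{f_D}$ with $D=D_\mA$. Given $N$, the indices belong to $\mA$ independently, with probabilities $e_{D_i}(1-e^{-t\gamma_i})\le t\gamma_i$.

Put $\Sigma=\sum_{i\in\mA}|D_i|$ and $X^*=\sum_i\gamma_i|D_i|e_{D_i}$. Bonferroni's inequality gives $0\le\Sigma-|D|\le\sum_{i<j,\ i,j\in\mA}|D_i\cap D_j|$. Hence
\[
E^\tau\big[\Sigma-|D|\big]\le t^2\int_Sw^2\le K,\qquad\Var^\tau(\Sigma|N)\le K^3\sqrt\mu,\qquad\big|E^\tau[\Sigma|N]-tX^*\big|\le K^3.
\]
Under $P_f$, the variable $X^*$ has mean $\rho(X)\mu$ by \eqref{eq.rho}, and variance at most $K^3\mu$. The $L^2$-bound on the density therefore gives $E^\tau|tX^*-\tau\rho(X)\sqrt\mu|\le C_K$. Altogether $E^\tau\big||D|-\tau\rho(X)\sqrt\mu\big|\le C_K\mu^{1/4}$. Divide by $\sqrt\mu$.
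\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Suppose that the theorem is false. Then along some sequence $n\to\infty$ there are priors $\Pi=\Pi_n$ on $\mM$ with
\begin{equation}\label{eq.calib}
\sup_{f\in\mM_I}\Big|E_f[U(N,\vt_f)]-\frac12\Big|\to0.
\end{equation}
Fix a compact interval $I'$ of positive length in the interior of $I$. Below, $o(1)$ refers to $n\to\infty$ with all other parameters fixed, and is uniform over $f\in\mM_{I'}$. Recall that $\mu\to\infty$ uniformly. For $s\ge0$ put
\[
U_s=U(N,\vt_f+s\sigma_f),\qquad d_s=E_f[U_s-U_0]\ge0.
\]

{\it Step 1: The posterior is correlated with $T$.} Let $0<\eta\le1/20$ and take $X$ and $K$ from Lemma \ref{lem.approx}. As $\psi$ is a function of $\fh$ with variance $\mu$, Lemma \ref{lem.drift} gives $\rho(X)\le-1/20$. Split $X=X^+-X^-$ according to the signs of the coefficients. Both $X^-$ and $X^++X^-$ are dent statistics of size $K$ with non-negative coefficients and with $\rho\ge1/20$.

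Let $Y$ be either of them. For $0<s\le1/40$ apply Lemma \ref{lem.mix} to $Y$ with $\tau_\pm=(s\pm s^2)/\rho(Y)$. With probability $1-o(1)$, the random boundary $f_D$ lies in $\mM_I$. With the same probability, $\vt_{f_D}>\vt_f+s\sigma_f$ for $\tau_+$ and $\vt_{f_D}<\vt_f+s\sigma_f$ for $\tau_-$. Since $U(N,\cdot)$ is non-decreasing, \eqref{eq.calib} applied to $f_D$ gives
\[
E^{\tau_+}U_s\le\tfrac12+o(1),\qquad E^{\tau_-}U_s\ge\tfrac12-o(1).
\]
We combine this with Lemma \ref{lem.mix}(i) and $EU_0=\frac12+o(1)$ to obtain
\[
\Big|d_s+\frac s{\rho(Y)}\Cov(U_s,\overline Y)\Big|\le C_Ks^2+o(1).
\]
In particular $d_s\le C_Ks+o(1)$. As $0\le U_s-U_0\le1$, we also have $|\Cov(U_s-U_0,\overline Y)|\le\sqrt{Kd_s}$. Thus
\[
\Big|\Cov(U_0,\overline Y)+\rho(Y)\frac{d_s}s\Big|\le C_K\sqrt s+o(1).
\]
By linearity the same bound holds for $X=(X^++X^-)-2X^-$. Finally, $U_0$ is a function of $\fh$ because the prior lives on $\mM$. Lemma \ref{lem.approx} therefore yields
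\begin{equation}\label{eq.cov}
\Cov(U_0,\overline T)\ge\frac{d_s}{20s}-\eta-C_K\sqrt s-o(1).
\end{equation}

{\it Step 2: Two weights.} Define the statistics
\[
\Lambda=\big((T\vee0)\wedge4C_0\sqrt n\big)^{1/2},\qquad H_\pm=e^{\pm\lambda\Lambda},\qquad0<\lambda\le1.
\]
They do not depend on $f$, and
\begin{equation}\label{eq.Hrange}
e^{-Cn^{1/4}}\le H_-\le1\le H_+\le e^{Cn^{1/4}}.
\end{equation}
The upper truncation level is at least $2ET$ by Lemma \ref{lem.geom}(iii). With $\beta=\frac12\sqrt{\mu/ET}\in[\frac1{2\sqrt{C_0}},\frac12]$ we therefore have
\[
|\Lambda-\sqrt{ET}|\le|\overline T|,\qquad|\Lambda-\sqrt{ET}-\beta\overline T|\le C\overline T^2/\sqrt\mu.
\]
Put $\widetilde H_\pm=H_\pm/E_fH_\pm$. The exponential moment in Lemma \ref{lem.drift} shows that, for $\lambda$ below an absolute constant,
\begin{equation}\label{eq.Hexp}
\|\widetilde H_\pm\|_2\le2,\qquad\big\|\widetilde H_\pm-1\mp\lambda\beta\overline T\big\|_1\le C\lambda^2+o(1).
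\end{equation}
Consequently,
\begin{align*}
\pm E[(2U_0-1)\widetilde H_\pm]&\ge2\lambda\beta\Cov(U_0,\overline T)-C\lambda^2-o(1),\\
d_s&\ge E[(U_s-U_0)\widetilde H_\pm]-C\lambda-o(1).
\end{align*}
Let $c_1=1/(20\sqrt{C_0})$ and $\delta=c_1/600$. We choose first $\eta$, then $s$, then $\lambda$ so small that each of $\eta$, $C_K\sqrt s$ and $C\lambda/s$ is at most $\delta/4$. With \eqref{eq.cov} we find, for large $n$ and all $f\in\mM_{I'}$,
\begin{align}
\pm E_f[(2U_0-1)H_\pm]&\ge\lambda\Big(\frac{c_1}sE_f[(U_s-U_0)H_\pm]-\delta E_f[H_\pm]\Big),\label{eq.lower}\\
\big|E_f[(2U_0-1)H_\pm]\big|&\le C\lambda E_f[H_\pm].\label{eq.upper}
\end{align}
We may also assume $(2\delta+C)\lambda\le1/4$ for the constant in \eqref{eq.upper}. From now on $s$ and $\lambda$ are fixed.

{\it Step 3: Two posterior draws.} For either sign consider the finite measure
\[
J_\pm(df,dN,df')=H_\pm(N)\,\Pi(df)\,P_f(dN)\,\Pi(df'|N).
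\]
Given $N$, the functions $f$ and $f'$ are independent posterior draws. So $J_\pm$ is invariant under exchanging them. Write $\vt,\vt'$ for their integrals and put
\[
m_\pm(B)=J_\pm(\vt\in B)=\int_{\{\vt_f\in B\}}E_f[H_\pm]\,d\Pi(f),\qquad F_\pm(v)=J_\pm(\vt<v\le\vt').
\]
Let $B=[v,v')$ with $v,v'\in I'$. The variable $2U_0-1$ is the posterior mean of the sign of $\vt_f-\vt'$. Pairs with both values in $B$ cancel by symmetry, so
\begin{equation}\label{eq.flux}
\int_{\{\vt_f\in B\}}E_f[(2U_0-1)H_\pm]\,d\Pi(f)=F_\pm(v)-F_\pm(v').
\end{equation}
We claim that
\begin{equation}\label{eq.claim}
F_+(v)\ge\lambda\delta\,m_+(B),\qquad F_-(v')\ge\lambda\delta\,m_-(B).
\end{equation}
Suppose that one of the two inequalities fails, and drop the corresponding sign from the notation. By \eqref{eq.upper} and \eqref{eq.flux}, $F(v)+F(v')\le m(B)/4$. Hence $J(\vt\in B,\vt'\in B)\ge\frac34m(B)$.

Call $f$ {\it typical} for $N$ if $|\widehat\vt-\vt_f|\le17\sigma_f$ and $\mu_f/2\le M\le2\mu_f$. By Chebyshev's inequality, this fails with $P_f$-probability at most $1/256$ for large $n$. By \eqref{eq.Hexp}, the failure carries at most the fraction $1/8$ of $E_f[H]$. So the event that $f$ and $f'$ are both typical and have integrals in $B$ has $J$-measure at least $m(B)/2$.

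Given $N$, every typical $f$ satisfies $n|\vt_f-\widehat\vt|\le17\sqrt{2M}$ and $n\sigma_f\ge\sqrt{M/2}$. We can thus cover the integrals of the typical functions by at most $69/s$ disjoint intervals, each shorter than $s\sigma_f$ for all typical $f$. Two independent draws from any distribution on these intervals fall in the same one with probability at least $s/69$, by the Cauchy-Schwarz inequality. Therefore
\[
J\big(\vt\in B,\ \vt'\in B,\ |\vt-\vt'|<s(\sigma_f\wedge\sigma_{f'})\big)\ge\frac s{138}m(B).
\]
We have $U_s-U_0\ge\Pi(0<\vt'-\vt_f<s\sigma_f|N)+\frac12\Pi(\vt'=\vt_f|N)$. By symmetry of $J$,
\[
\int_{\{\vt_f\in B\}}E_f[(U_s-U_0)H]\,d\Pi(f)\ge\frac s{276}m(B).
\]
Integrating \eqref{eq.lower} and using \eqref{eq.flux} gives $\pm(F(v)-F(v'))\ge\lambda\delta\,m(B)$. Since $F\ge0$, the inequality that was supposed to fail holds after all. This proves \eqref{eq.claim}.

{\it Step 4: Distant pairs are negligible.} Let $h=6/\sqrt n$. We show that for large $n$ and all $v\in I'$,
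\begin{equation}\label{eq.local}
F_\pm(v)\le2m_\pm([v,v+h)),\qquad m_\pm([v,v+h))>0.
\end{equation}
Put
\[
Z(v)=\int_{\{\vt_f<v\}}e^{-n(v-\vt_f)}\,d\Pi(f).
\]
By \eqref{eq.calib}, applied to a function with integral $\min I$, the prior charges $\{\vt<v\}$. So $Z(v)>0$.

For $f$ with $\vt_f<v$ let $f_v=f\vee b$, with the constant $b$ chosen so that $\int f_v=v$. Then $P_f\ge e^{-n(v-\vt_f)}P_{f_v}$. The posterior gives no mass to $\{\vt'>\int\fh\}$. By \eqref{eq.calib} and Lemma \ref{lem.geom}(iv), for $\Pi$-almost all such $f$,
\[
E_{f_v}\big[\Pi(v\le\vt'<v+h|N)\big]\ge1-E_{f_v}[U(N,v)]-P_{f_v}\Big(\int\fh\ge v+h\Big)\ge\frac13.
\]
The prior is the average of the posterior under the prior predictive law. Hence
\begin{equation}\label{eq.apriori}
\Pi(v\le\vt<v+h)=\int E_f\big[\Pi(v\le\vt'<v+h|N)\big]\,d\Pi(f)\ge\frac{Z(v)}3>0.
\end{equation}
This gives the second part of \eqref{eq.local}. For the first part, split $F_\pm(v)$ according to whether $\vt'<v+h$. Lemma \ref{lem.geom}(iv), \eqref{eq.Hrange} and \eqref{eq.apriori} yield
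\begin{align*}
F_\pm(v)&\le m_\pm([v,v+h))+e^{Cn^{1/4}}\int_{\{\vt_f<v\}}P_f\Big(\int\fh\ge v+h\Big)\,d\Pi(f)\\
&\le m_\pm([v,v+h))+e^{Cn^{1/4}-\sqrt n}Z(v)\\
&\le\big(1+3e^{2Cn^{1/4}-\sqrt n}\big)\,m_\pm([v,v+h)).
\end{align*}

{\it Step 5: Conclusion.} Choose points $v_i=v_0+ih\in I'$, $i=0,\dots,j+1$, with $j$ of order $\sqrt n$. Put $m_i^\pm=m_\pm([v_i,v_{i+1}))>0$ and $\eps=\lambda\delta/2$. By \eqref{eq.claim} and \eqref{eq.local},
\[
m_0^+\ge\eps\sum_{l=0}^jm_l^+,\qquad m_i^-\ge\eps\sum_{l<i}m_l^-\quad\text{for }i=1,\dots,j.
\]
The first inequality gives $m_j^+\le m_0^+/\eps$. The second gives $m_j^-\ge\eps(1+\eps)^{j-1}m_0^-$ by induction. Together with \eqref{eq.Hrange},
\[
\eps(1+\eps)^{j-1}m_0^-\le m_j^-\le m_j^+\le\frac{m_0^+}\eps\le\frac{e^{2Cn^{1/4}}}\eps\,m_0^-.
\]
Since $\eps$ is fixed and $j$ is of order $\sqrt n$, this is false for large $n$. \qed

\subsection{Proof of Corollary \ref{cor.main}}

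(i) Apply Theorem \ref{thm.main} to an interval in the interior of $I$. This gives $c>0$ and $f$ with $|E_f[U(N,\vt_f)]-\frac12|\ge2c$.

If the deviation is positive, let $f_0=(1-\eps)f+\eps$ with $\eps\le c/n$ so small that $f_0\in\mM_I$. Then $\vt_{f_0}>\vt_f$, and probabilities under $P_{f_0}$ and $P_f$ differ by at most $c$. Therefore
\[
\int_0^1P_{f_0}(q_\alpha<\vt_{f_0})\,d\alpha=E_{f_0}\big[\Pi(\vt<\vt_{f_0}|N)\big]\ge\frac12+c.
\]
So $P_{f_0}(q_\alpha<\vt_{f_0})\ge1-\alpha+c$ for some $\alpha$, which is the first alternative. If the deviation is negative, take $f_0=(1-\eps)f$. The same argument gives $\int_0^1P_{f_0}(q_\alpha\le\vt_{f_0})\,d\alpha\le\frac12-c$, and hence the second alternative.

(ii) Let $\Phi$ be the standard normal distribution function. The variable $U(N,\vt_{f_0})$ differs from $\Phi((\vt_{f_0}-\widetilde\vt_n)/s_n)$ by at most the Kolmogorov-Smirnov distance in the statement. The expectation of the latter variable tends to $1/2$ uniformly. Now apply Theorem \ref{thm.main}. \qed

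\section{Proofs for Section \ref{sec.pos}}\label{app.C}

\subsection{Proof of Theorem \ref{thm.shape}}

Divide $[0,1]^2$ into $k$ rows and $k$ columns of equal width. Let $\Omega$ be the event that no two observations share a row or a column, none lies in the last column, and none has its abscissa in an interval $(i/k-k^{-2},i/k]$. Then $P_{f_0}(\Omega^c)\le n^2/k+2n/k\to0$ for all $f_0\in\mM$.

We work on $\Omega$. The function $g^*$ jumps exactly at the right ends of the columns that contain an observation on the graph of $\fh$. So it has $M$ jumps. No observation lies over a spike, so a function \eqref{eq.prior} is compatible with the data if and only if $g\le g^*$.

By \eqref{eq.Bayes}, given $g$ the $b_j$ are independent $\Exp(n+1)$ variables under the posterior. With $K(g)$ the number of jumps of $g$,
\[
\Pi(g|N)\propto e^{(k^3+n)\int g}(n+1)^{-K(g)}\one(g\le g^*).
\]
There are at most $k^j$ functions $g\le g^*$ in $\mG_k$ with $\int(g^*-g)=j/k^2$. Each arises from $g^*$ by lowering one column by $1/k$, $j$ times in succession. Each such move removes at most one jump, so $K(g)\ge K(g^*)-j$. Consequently,
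\[
\Pi(g\ne g^*|N)\le\sum_{j\ge1}\big(k(n+1)e^{-k}\big)^j\to0.
\]
Conditionally on $g=g^*$, the posterior is $\Pi_n^\infty$. \qed

\subsection{Proof of Corollary \ref{cor.BvM}}

On $\Omega$ and under $\Pi_n^\infty$, the variable $\int g^*-\vt$ has the Gamma distribution with shape $M$ and rate $n+1$. Uniformly over $\mM_I$ we have $M\to\infty$ and $M=O_P(\sqrt n)$. By Stirling's formula and Scheff\'e's lemma, the standardized Gamma law converges to $\mN(0,1)$ in total variation. The mean of $\vt$ differs from $\widehat\vt$ by at most $2/k+M/n^2=o_P(\sqrt M/n)$. Its variance is $M/(n+1)^2$. This proves the first claim.

The second claim follows from the first and Proposition \ref{prop.mle}. For the third, under $\Pi_n^\infty$ we have
\[
\|f-f_0\|_1\le\int(\fh-f_0)+\frac2k+\sum_jb_j.
\]
On $\Omega$ the right-hand side has expectation at most $2\mu_{f_0}/n+2/k$. Markov's inequality finishes the proof. \qed

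\subsection{Proof of Proposition \ref{prop.length}}

Let $f\in\mM_{I'}$. Lemmas \ref{lem.drift} and \ref{lem.approx} with $\eta=1/20$ give a dent statistic $X^-$ of absolutely bounded size, with non-negative coefficients and $\rho(X^-)\ge1/20$, as in Step 1 above. By Lemma \ref{lem.mix}(ii), the interval $C_n$ contains a point above $\vt_f+\tau\sigma_f/40$ with $P^\tau$-probability at least $1-\alpha-o(1)$. By Lemma \ref{lem.mix}(i), the same event has $P_f$-probability at least $1-\alpha-C\tau-o(1)$. Intersect it with $\{\vt_f\in C_n\}$ and choose $\tau$ with $C\tau\le\frac12-\alpha$. \qed

\end{document}
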